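\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cT}{{}^cT}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bN}{\mathbf N}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bH}{\mathbf H}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bj}{\mathbf j}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\inv}{^{\langle-1\rangle}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}

\title[A matrix $T$-transform for c-free products]{A matrix $T$-transform and multiplicative c-free convolution on the half-line}
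\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the multiplicativity of the Popa--Wang ${}^cT$-transform to a $2\times2$ matrix transform which also computes the singular values of products of conditionally free variables. This yields a multiplicative c-free convolution for unbounded measures on the half-line, with a law of large numbers, limit theorems and a complete description of infinite divisibility. Hin\v cin's theorem fails for this convolution, and we prove a substitute.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns products of conditionally free (c-free) random variables in an algebra with two functionals $\varphi,\psi$, in the sense of \cite{boca,bls}. Popa and Wang \cite[Theorem 3.6]{pw} associated a series $\cT_X$ to each $X$ with $\psi(X)\ne0$, and proved that
\begin{equation}\label{pw}
\cT_{XY}=\cT_X\,\cT_Y
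\end{equation}
for c-free $X,Y$. From this they obtained limit theorems and the infinitely divisible laws on the unit circle. Popa, Vinnikov and Wang \cite{pvw} extended \eqref{pw} to operator-valued $\varphi$ and scalar $\psi$. Celestino, Lehner and Szpojankowski \cite{cls} gave a subordination form of the scalar identity, and a method for computing the distribution of any given polynomial in c-free variables. For freeness with amalgamation, the product formula is due to Dykema \cite{dykema}.

Unlike Voiculescu's $S$-transform, the $\cT$-transform does not lead to a convolution on $[0,\infty)$. Since $\varphi$ is not a trace, the moments of $XY$ differ from those of $X^{1/2}YX^{1/2}$, and already in the boolean case they need not come from a measure on $[0,\infty)$ \cite{berc}. The half-line is set aside for this reason in \cite{hasebe}; the monotone case was treated by Franz \cite{franz}.

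We show that \eqref{pw} is a diagonal entry of a matrix identity. To a pair $(a,b)$ we associate a $2\times2$ matrix of power series such that
\[
\bT_{(a_1a_2,\,b_2b_1)}=\bT_{(a_1,b_1)}\bT_{(a_2,b_2)},\qquad
\bT_{(X,1)}=\mat{\cT_X}{0}{0}{T_X}.
\]
For $(a,b)=(X,X^*)$ and $\psi$ tracial, it encodes the $\varphi$-distribution of $XX^*$, which no scalar multiplicative transform can do. The formula behind this identity holds with amalgamation and with no assumption on the means, and it contains the product formulas of \cite{pw,pvw,dykema} and \cite[Proposition 7.1]{cls}. The proof uses centered resolvents, an idea of Haagerup \cite{haagerup}, and its outcome has the form of Redheffer's rule for composing scattering and transfer matrices \cite{redheffer}. Products in the order $(a_1a_2,b_2b_1)$ appear, for different moments, in \cite{skoufranis}.

Section 2 collects the background, and Section 3 proves the multiplicative property. In Section 4 we construct the convolution on the half-line, without moment assumptions. Section 5 extends the law of large numbers of Tucci \cite{tucci} and Haagerup--M\"oller \cite{hm} to two states, where outlying atoms appear, and gives necessary and sufficient conditions for convolution powers to have a nondegenerate limit. Section 6 determines all infinitely divisible laws. It also shows that, in contrast with the circle \cite{pw} and with the free case \cite{bw}, limits of infinitesimal arrays need not be infinitely divisible, and it characterizes the nondegenerate limits. Sections 4--6 deal with scalar-valued states, and unbounded laws are treated there as measures rather than as operators.

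\section{Preliminaries}

\subsection{C-freeness and the $B$-, $T$- and $\cT$-transforms}
Let $\A$ and $\mathcal D$ be unital complex algebras with a common unital subalgebra $\B$. Let $\psi:\A\to\B$ and $\varphi:\A\to\mathcal D$ be unital $\B$-bimodule maps. Two subalgebras $\A_1,\A_2\supset\B$ are \emph{c-free} if
\begin{equation}\label{cfree}
\psi(x_1\cdots x_n)=0,\qquad \varphi(x_1\cdots x_n)=\varphi(x_1)\cdots\varphi(x_n)
\end{equation}
whenever the $x_j$ lie alternately in $\A_1$ and $\A_2$ and are centered, that is, $\psi(x_j)=0$. Splitting off $\psi(x_1)$ and $\psi(x_n)$ shows that \emph{the second identity holds even if $x_1$ and $x_n$ are not centered}. Such subalgebras are also c-free for the pair $(\psi,\psi)$.

For $X\in\A$ and a formal variable $u$ with values in $\B$, put
\[
m_X(u)=\psi[(1-uX)^{-1}]-1,\qquad
B_X^\varphi(u)=\varphi[X(1-uX)^{-1}]\,\varphi[(1-uX)^{-1}]^{-1}.
\]
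If $\psi(X)$ is invertible, let $\cT_X=B^\varphi_X\circ m_X\inv$ and $T_X=B_X^\psi\circ m_X\inv$. In the scalar case these are the transforms of \cite{pw}, by Lemma 7.1 there.

\subsection{Free convolution on the half-line}
Let $\M$ be the set of probability measures on $[0,\infty)$, and $\M^\times=\M\setminus\{\delta_0\}$. For $\nu\in\M^\times$ and $s>0$ put
\[
r_\nu(s)=\int\frac{d\nu(t)}{1+s^2t},\qquad \theta_\nu(s)=\Big(\frac{1-r_\nu(s)}{r_\nu(s)}\Big)^{1/2}.
\]
The function $\theta_\nu$ increases from $(0,\infty)$ onto an interval $I_\nu$ with left endpoint $0$. Denote its inverse by $s_\nu$, and let $v_\nu(\theta)=\log(s_\nu(\theta)/\theta)$. Then $\exp 2v_\nu(\theta)$ is the $S$-transform of $\nu$ at $-\theta^2/(1+\theta^2)$. We use the following known facts.
\begin{enumerate}
\item[(F1)] $v_{\nu_1\boxtimes\nu_2}=v_{\nu_1}+v_{\nu_2}$ on $I_{\nu_1\boxtimes\nu_2}=I_{\nu_1}\cap I_{\nu_2}$ \cite[Section 6]{bv}.
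\item[(F2)] The function $\exp(-2v_\nu)$ decreases from $b_\nu=\int t\,d\nu$ to $a_\nu=(\int t^{-1}d\nu)^{-1}$, strictly unless $\nu$ is a point mass \cite[Section 2]{hm}.
\item[(F3)] $\nu$ is $\boxtimes$-infinitely divisible if and only if $2v_\nu(\theta)=g(-\theta^2)$, where $g$ is analytic on $\mathbb C\setminus[0,\infty)$, real on $(-\infty,0)$, and $\Im g\le0$ on $\mathbb C^+$. Every such $g$ occurs \cite[Theorem 6.13]{bv}.
\item[(F4)] The function $\eta_\nu=m_\nu/(1+m_\nu)$, where $m_\nu(z)=\int\frac{zt}{1-zt}d\nu(t)$, satisfies $\arg z\le\arg\eta_\nu(z)<\pi$ on $\mathbb C^+$ \cite{bb}. By (F3), applied to $\log(z/\eta_\nu(z))$, there is an infinitely divisible $\tilde\nu$ with $v_{\tilde\nu}(s)=\log(s/\theta_\nu(s))$; see \cite{ah} for this map.
\end{enumerate}

\subsection{Matrix Nevanlinna functions}
Let $J=\diag(1,-1)$ and $\Rb=\mathbb R\cup\{\infty\}$. A finite positive $M_2(\mathbb C)$-valued measure $\sigma$ is called \emph{even} if $\sigma(-E)=J\sigma(E)J$ for all Borel sets $E$. By the Nevanlinna representation \cite{gt}, the analytic functions $\bH:\mathbb C^+\to M_2(\mathbb C)$ with $\Im\bH\le0$ and $\bH(-\bar\zeta)^*=-J\bH(\zeta)J$ are exactly
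\[
\bH_{c,\sigma}(\zeta)=\mat0c{\bar c}0+\int_{\Rb}\frac{1+x\zeta}{\zeta-x}\,d\sigma(x),
\]
with unique $c\in\mathbb C$ and even $\sigma$. Convergence of $c$ and weak convergence of $\sigma$ on $\Rb$ together correspond to locally uniform convergence of $\bH$. For $\theta>0$ we have
\begin{gather}
\bH_{c,\sigma}(i/\theta)=\mat{-ih_1}{h_0}{\bar h_0}{-ih_2},\notag\\
h_0(\theta)=c+\int\frac{(1-\theta^2)x}{1+\theta^2x^2}\,d\sigma_{12},\qquad
h_j(\theta)=\int\frac{\theta(1+x^2)}{1+\theta^2x^2}\,d\sigma_{jj}\quad(j=1,2).\label{h}
\end{gather}
Write $|\sigma_{jj}|$ for the total mass. Then $h_j$ lies between $\theta|\sigma_{jj}|$ and $|\sigma_{jj}|/\theta$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|h_0-c|^2\le|\sigma_{11}|\,h_2/\theta\quad(\theta\le1),\qquad
|h_0-c|^2\le|\sigma_{22}|\,\theta h_1\quad(\theta\ge1).
\end{equation}

\section{The $\bT$-transform}

For scalar functionals, our aim is a matrix series $\bT_{(a,b)}$ with three properties:
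\begin{enumerate}
\item[(i)] $\bT_{(X,1)}=\diag(\cT_X,T_X)$;
\item[(ii)] $\bT_{(a,b)}$ and $m_{ab}$ determine the $\varphi$-moments of $ab$ and of $ba$;
\item[(iii)] $\bT_{(a_1a_2,b_2b_1)}=\bT_{(a_1,b_1)}\bT_{(a_2,b_2)}$ for c-free pairs.
\end{enumerate}
We begin in the general setting of Section 2.1. Let $t$ be a central indeterminate. For $a,b\in\A$ and $z,w\in t\B[[t]]$ define
\begin{align*}
\alpha&=\varphi[a(1-wbza)^{-1}],&\kappa&=\varphi[awb(1-zawb)^{-1}],\\
\beta&=\varphi[b(1-zawb)^{-1}],&\pi&=\varphi[bza(1-wbza)^{-1}].
\end{align*}
Let $U(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $L(x)=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$. When $\varphi(b)$ is invertible, put
\begin{align}
\bB_{(a,b)}(z,w)&=L(z)U(\kappa)\diag(\alpha,\beta^{-1})L(-\pi)U(-w)\notag\\
&=\binom1z\alpha\,(1,\,-w)+\binom\kappa{1+z\kappa}\beta^{-1}(-\pi,\,1+\pi w).\label{B}
\end{align}

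Now let $\A_1,\A_2$ be c-free and $a_j,b_j\in\A_j$. Put $x=b_1za_1$ and $y=a_2wb_2$. There are unique $z',w'\in t\B[[t]]$ such that, with $\rho=(1-w'z')^{-1}$ and $\rho'=(1-z'w')^{-1}$,
\begin{equation}\label{sub}
\psi[x(1-w'x)^{-1}]=z'\rho,\qquad \psi[y(1-z'y)^{-1}]=w'\rho'.
\end{equation}
Indeed, after multiplication on the right by $\rho^{-1}$ and $\rho'^{-1}$, this is a fixed point equation for a $t$-adic contraction. Below, the index $1$ refers to $(a_1,b_1)$ at $(z,w')$, the index $2$ to $(a_2,b_2)$ at $(z',w)$, and no index to $(a_1a_2,b_2b_1)$ at $(z,w)$.

\begin{thm}\label{general}
Let $\xi_1=\pi_1-z'\rho$, $\xi_2=\kappa_2-w'\rho'$, and
\[
F=(\rho-\xi_2\rho'^{-1}\xi_1)^{-1},\qquad G=(\rho'-\xi_1\rho^{-1}\xi_2)^{-1}.
\]
Then
\begin{equation}\label{four}
\begin{aligned}
\alpha&=\alpha_1F\alpha_2,&\qquad\kappa&=\kappa_1+\alpha_1F\xi_2\rho'^{-1}\beta_1,\\
\beta&=\beta_2G\beta_1,&\pi&=\pi_2+\beta_2G\xi_1\rho^{-1}\alpha_2.
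\end{aligned}
\end{equation}
If $\varphi(b_1)$ and $\varphi(b_2)$ are invertible, then
\begin{equation}\label{Bmult}
\bB_{(a_1a_2,b_2b_1)}(z,w)=\bB_{(a_1,b_1)}(z,w')\,\bB_{(a_2,b_2)}(z',w).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{sub}, the series
\begin{align*}
\mathring x&=x(1-w'x)^{-1}-z'\rho=\rho'(x-z')(1-w'x)^{-1},\\
\mathring y&=y(1-z'y)^{-1}-w'\rho'=(1-yz')^{-1}(y-w')\rho'
\end{align*}
have centered coefficients in $\A_1$ and $\A_2$, respectively. Moreover $\varphi(\mathring x)=\xi_1$ and $\varphi(\mathring y)=\xi_2$. Expanding, and using $z'\rho=\rho'z'$ and $\rho w'=w'\rho'$, we find
\[
(1-yz')\rho(1-w'x)-(y-w')\rho'(x-z')=1-yx .
\]
With $\mathring F=(\rho-\mathring y\rho'^{-1}\mathring x)^{-1}$, this gives
\[
(1-yx)^{-1}=(1-w'x)^{-1}\mathring F(1-yz')^{-1}.
\]
Consequently,
\begin{align*}
(1-yx)^{-1}y-w'(1-xw')^{-1}&=(1-yx)^{-1}(y-w')(1-xw')^{-1}\\
&=(1-w'x)^{-1}\mathring F\mathring y\rho'^{-1}(1-xw')^{-1}.
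\end{align*}
We insert these identities in
\[
\alpha=\varphi[a_1(1-yx)^{-1}a_2],\qquad \kappa=\varphi[a_1(1-yx)^{-1}yb_1],
\]
and expand $\mathring F=\sum_k(\rho^{-1}\mathring y\rho'^{-1}\mathring x)^k\rho^{-1}$. One term in $\kappa$ is $\varphi[a_1w'(1-xw')^{-1}b_1]=\kappa_1$. All other terms are alternating products with centered interior factors, so $\varphi$ factorizes on them. The end factors contribute
\[
\varphi[a_1(1-w'x)^{-1}]=\alpha_1,\quad \varphi[(1-yz')^{-1}a_2]=\alpha_2,\quad \varphi[(1-xw')^{-1}b_1]=\beta_1 .
\]
This proves the first line of \eqref{four}. The second follows by exchanging $(x,z',\rho')$ with $(y,w',\rho)$, since $\beta=\varphi[b_2(1-xy)^{-1}b_1]$ and $\pi=\varphi[b_2(1-xy)^{-1}xa_2]$.

For \eqref{Bmult}, note that $U(-w')L(z')=L(z'\rho)\diag(\rho^{-1},\rho')U(-w'\rho')$. The four middle factors in the product are therefore
\begin{align*}
L(-\pi_1)U(-w')L(z')U(\kappa_2)&=L(-\xi_1)\diag(\rho^{-1},\rho')U(\xi_2)\\
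&=U(F\xi_2\rho'^{-1})\diag(F,G^{-1})L(-G\xi_1\rho^{-1}).
\end{align*}
The last equality is checked entrywise, using $F\xi_2\rho'^{-1}=\rho^{-1}\xi_2G$. Move the two triangular factors outward, past $\diag(\alpha_1,\beta_1^{-1})$ and $\diag(\alpha_2,\beta_2^{-1})$. By \eqref{four}, the result is \eqref{B} for the product pair.
\end{proof}

\begin{cor}\label{amal}
Let $X\in\A_1$ and $Y\in\A_2$ be arbitrary. Then
\[
B^\varphi_{XY}(u)=B_X^\varphi(\omega_1)B_Y^\varphi(\omega_2),\quad\text{where}\quad
\omega_1=B_Y^\psi(\omega_2)u,\quad \omega_2=uB_X^\psi(\omega_1).
\]
If $\psi(X)$ and $\psi(Y)$ are invertible, then
\[
\cT_{XY}(m)=\cT_X\big(T_Y(m)\,m\,T_Y(m)^{-1}\big)\,\cT_Y(m).
\]
\end{cor}

\begin{proof}
For $b=1$ we have $\kappa=\alpha w$, $\pi=z\alpha$ and $\beta=1+z\alpha w$, so \eqref{B} reduces to
\begin{equation}\label{b1}
\bB_{(X,1)}(z,w)=\diag(B_X^\varphi(wz),1).
\end{equation}
Equations \eqref{sub} become $z'=zB_X^\psi(w'z)$ and $w'=B_Y^\psi(wz')w$. The first claim is now \eqref{Bmult}, with $u=wz$, $\omega_1=w'z$ and $\omega_2=wz'$.

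Put $\eta_X(u)=uB_X^\psi(u)$, so that $m_X=\eta_X(1-\eta_X)^{-1}$. The first claim for $\varphi=\psi$ gives $\eta_{XY}(u)=\eta_Y(\omega_2)$. Also $\eta_X(\omega_1)=C\eta_Y(\omega_2)C^{-1}$, where $C=B_Y^\psi(\omega_2)$. Thus, for $m=m_{XY}(u)$, we have $m_Y(\omega_2)=m$, $C=T_Y(m)$ and $m_X(\omega_1)=CmC^{-1}$.
\end{proof}

From now on $\B=\mathcal D=\mathbb C$. The series $\alpha,\beta$ then depend only on $u=zw$, as do
\[
q=1+z\kappa=\varphi[(1-uab)^{-1}],\qquad p=1+\pi w=\varphi[(1-uba)^{-1}].
\]
Write $\bq=\binom{1-q}q$, $\bp=\binom{1-p}p$ and $\bj=\binom1{-1}$. By \eqref{B},
\[
\bN(u):=\diag(-z,1)\,\bB_{(a,b)}(z,w)\diag(w,1)=\beta^{-1}\bq\bp^{\mathsf T}-u\alpha\,\bj\bj^{\mathsf T}.
\]
The first column of $\bN$ is divisible by $u$. If $\varphi(b)\ne0\ne\psi(ab)$, we may thus define the power series
\[
\bT_{(a,b)}(m)=\frac1u\,\bN(u)\diag\Big(-1,\frac m{1+m}\Big),\qquad u=m_{ab}\inv(m).
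\]
Call $(a,b)$ \emph{balanced} if $m_{ab}=m_{ba}$. This is automatic when $\psi$ is a trace or $b=1$.

\begin{thm}\label{main}
Let $(a_1,b_1)$ and $(a_2,b_2)$ be c-free balanced pairs with $\varphi(b_j)\ne0\ne\psi(a_jb_j)$. Then $(a_1a_2,b_2b_1)$ satisfies the same conditions, and
\[
\bT_{(a_1a_2,b_2b_1)}=\bT_{(a_1,b_1)}\,\bT_{(a_2,b_2)}.
\]
Properties \textup{(i)} and \textup{(ii)} hold as well.
\end{thm}

\begin{proof}
Take $z=w=t$, and put
\[
u=zw,\quad u_1=zw',\quad u_2=z'w,\quad\eta=z'w',\quad m=\rho-1.
\]
Then $u\eta=u_1u_2$ and $\eta=m/(1+m)$. Also $m\neq0$, because $z'$ and $w'$ have linear coefficients $\psi(b_1a_1)$ and $\psi(a_2b_2)$. By \eqref{sub}, $m_{b_1a_1}(u_1)=m=m_{a_2b_2}(u_2)$.

Let $(a,b)=(a_1a_2,b_2b_1)$. When $\varphi=\psi$ we have $\xi_1=\xi_2=0$, so \eqref{four} gives $m_{ab}(u)=m_{a_1b_1}(u_1)$ and $m_{ba}(u)=m_{b_2a_2}(u_2)$. By balance, both equal $m$. Hence $(a,b)$ is balanced, $\psi(ab)\ne0$, and
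\begin{equation}\label{uj}
u=m_{ab}\inv(m),\qquad u_j=m_{a_jb_j}\inv(m).
\end{equation}

Next, $\varphi(b)=\varphi(b_2)\varphi(b_1)\ne0$, and \eqref{Bmult} reads
\[
\bN_1(u_1)\diag(-1,\eta)\bN_2(u_2)=\eta\bN(u).
\]
Multiply on the right by $(u_1u_2)^{-1}\diag(-1,\eta)$. This gives the asserted identity at the nonzero series $m=m(t)$, and hence identically.

Property (i) follows from \eqref{b1}. For (ii), the row sums of $\bN$ are $\beta^{-1}\bq$, its column sums are $\beta^{-1}\bp$, and the sum of all its entries is $\beta^{-1}$.
\end{proof}

\section{Multiplicative c-free convolution on the half-line}

\begin{defn}
A \emph{law} is a pair $\lambda=(\bmu,\nu)$, where $\bmu=(\mu_{ij})$ is an even measure on $\mathbb R$ whose total mass is the identity matrix, and $\nu\in\M^\times$. The set $\mathcal L$ of laws carries the topology of weak convergence. A law is \emph{degenerate} if $\mu_{12}=0$. Its \emph{left distribution} is the image of $\mu_{11}$ under $x\mapsto x^2$.
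\end{defn}

Let $X$ belong to a $C^*$-algebra with a state $\varphi$ and a tracial state $\psi$, with $\psi(X^*X)\ne0$. The law of $X$ consists of the distribution $\bmu$ of $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ under $\mathrm{id}\otimes\varphi$, and the $\psi$-distribution $\nu$ of $X^*X$. Its left distribution is the $\varphi$-distribution of $XX^*$.

Every compactly supported law arises in this way. On the space $L^2(\bmu)$ of $\mathbb C^2$-valued functions, multiplication by $x$ anticommutes with the symmetry $f(x)\mapsto Jf(-x)$. It therefore has the form $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ relative to the two eigenspaces, each of which contains one of the constant coordinate vectors. Enlarge both spaces to be infinite dimensional, extending $X$ by zero, and identify them so that these two vectors coincide. This vector defines $\varphi$, and a commutative direct summand supplies $\psi$. Several laws can be realized by c-free elements, using the c-free product of states, which is associative \cite{boca,bls}.

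For $\mu\in\M$ and $\nu\in\M^\times$, the \emph{positive law} $[\mu,\nu]$ is given by
\[
\bmu=\int(\delta_{\sqrt t}P_++\delta_{-\sqrt t}P_-)\,d\mu(t),\qquad P_\pm=\frac12\mat1{\pm1}{\pm1}1 .
\]
It is the law of $X^{1/2}$ when $X\ge0$ has distributions $\mu,\nu$. We write $\iota=[\delta_1,\delta_1]$.

For a law $\lambda$ and $s>0$ put
\[
q(s)=\int\frac{d\mu_{11}(x)}{1+s^2x^2},\qquad p(s)=\int\frac{d\mu_{22}(x)}{1+s^2x^2},\qquad
\gamma(s)=\int\frac{sx\,d\mu_{12}(x)}{1+s^2x^2}.
\]
The Cauchy transform $\mathbf G(\zeta)=\int(\zeta-x)^{-1}d\bmu(x)$ satisfies $\mathbf G(i/s)=-s\left(\begin{smallmatrix}iq&\gamma\\\bar\gamma&ip\end{smallmatrix}\right)$, so these functions determine $\bmu$. For $\theta\in I_\nu$ let
\[
\hat\lambda(\theta)=(s,p(s),q(s),\gamma(s)),\qquad s=s_\nu(\theta).
\]

\begin{lemma}\label{cont}
Let $\lambda_n=(\bmu_n,\nu_n)$ be laws.
\begin{enumerate}
\item[(i)] If $\lambda_n\to\lambda=(\bmu,\nu)$, then $\hat\lambda_n\to\hat\lambda$ pointwise on $I_\nu$.
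\item[(ii)] Suppose that $\hat\lambda_n\to(s,p,q,\gamma)$, with $0<s<\infty$, on a dense subset of an interval $(0,\theta_0)$. Then $\lambda_n$ converges in $\mathcal L$ if and only if $p,q\to1$ as $\theta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Weak convergence implies locally uniform convergence of $r,p,q,\gamma$ on $(0,\infty)$. This gives (i), and the necessity in (ii).

For sufficiency, use $\mu_{11}(|x|>1/s)\le2(1-q(s))$ and its analogues for $\mu_{22}$ and $\nu$ to see that the sequence is tight. Any limit point satisfies $r_\nu(s(\theta))=(1+\theta^2)^{-1}$, so $\nu\ne\delta_0$. Its analytic functions $r,p,q,\gamma$ are prescribed on a set which accumulates in $(0,\infty)$. Hence the limit point is unique.
\end{proof}

Wherever $\gamma\ne0$, define
\begin{equation}\label{Sigma}
\bK=\bar\gamma^{-1}\bq\bp^{\mathsf T}+\gamma\,\bj\bj^{\mathsf T},\qquad
\Sigma_\lambda(\theta)=\bK(s_\nu(\theta))\diag(\theta^{-1},\theta).
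\end{equation}
For the law of $X$, this is $\bT_{(X,X^*)}(-\theta^2/(1+\theta^2))$ multiplied by $\exp v_\nu(\theta)$. We recover $p,q,\gamma$ continuously from $\Sigma_\lambda$ through
\begin{equation}\label{recover}
\Sigma_\lambda\binom{\theta}{1/\theta}=\frac{\bq}{\bar\gamma},\qquad
(1,1)\,\Sigma_\lambda\diag(\theta,1/\theta)=\frac{\bp^{\mathsf T}}{\bar\gamma}.
\end{equation}

\begin{thm}\label{conv}
There is a unique continuous operation $\boxtimes$ on $\mathcal L$ such that $\lambda_1\boxtimes\lambda_2$ is the law of $X_1X_2$ whenever $X_1,X_2$ have laws $\lambda_1,\lambda_2$ and generate c-free $*$-algebras. It is associative, with unit $\iota$.

For $\theta\in I_{\nu_1}\cap I_{\nu_2}$ put $\hat\lambda_j(\theta)=(s_j,p_j,q_j,\gamma_j)$, $r=(1+\theta^2)^{-1}$ and
\[
\Delta=r(1-r)+(p_1-r)(q_2-r)=(1-r)p_1q_2+r(1-p_1)(1-q_2)>0.
\]
Then $\lambda=\lambda_1\boxtimes\lambda_2$ has $\nu=\nu_1\boxtimes\nu_2$, and $\hat\lambda(\theta)$ is given by
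\begin{equation}\label{law}
\begin{aligned}
s&=s_1s_2/\theta,&\qquad q&=q_1+|\gamma_1|^2(q_2-r)/\Delta,\\
\gamma&=\sqrt{r(1-r)}\,\gamma_1\gamma_2/\Delta,&p&=p_2+|\gamma_2|^2(p_1-r)/\Delta.
\end{aligned}
\end{equation}
Wherever $\gamma_1\gamma_2\ne0$, we have $\Sigma_{\lambda_1\boxtimes\lambda_2}=\Sigma_{\lambda_1}\Sigma_{\lambda_2}$.
\end{thm}

\begin{proof}
Suppose first that the laws have compact support. Apply \eqref{four} to the pairs $(X_j,X_j^*)$, in the notation of the proof of Theorem \ref{main}. Neither \eqref{four} nor \eqref{uj} requires $\varphi(b_j)\ne0$. With $r=1+m$, we have
\[
w'\xi_1=p_1-r,\qquad z'\xi_2=q_2-r,\qquad F=G=(1-r)/\Delta.
\]
Hence $\alpha=(1-r)\alpha_1\alpha_2/\Delta$ and $q=q_1-u_1\alpha_1\beta_1(q_2-r)/\Delta$, and symmetrically for $p$. These series converge for small $m$. Substituting $m=-\theta^2/(1+\theta^2)$, $u_j=-s_j^2$ and $\gamma_j=s_j\alpha_j$, $\bar\gamma_j=s_j\beta_j$, we get \eqref{law} for small $\theta$. It extends to the whole interval by analyticity.

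Now approximate arbitrary $\lambda_1,\lambda_2$ by compactly supported laws. By Lemma \ref{cont}, their convolutions converge to a law satisfying \eqref{law}, provided that the expressions for $p$ and $q$ tend to $1$ as $\theta\to0$. Let $\epsilon_R$ be the mass given to $\{|x|>R\}$ by the $(1,1)$ entry of $\bmu_1$. Splitting the integral at $R$ and using the Cauchy--Schwarz inequality, we have
\begin{equation}\label{split}
|\gamma_1|\le s_1R+\sqrt{\epsilon_R(1-p_1)}.
\end{equation}
Bound $\Delta$ from below by each of the two terms in its second expression. This yields
\[
0\le1-q\le1-q_1+\frac{|\gamma_1|^2(1-q_2)}\Delta
\le1-q_1+\frac{2R^2s_1^2(1-q_2)}{(1-r)p_1q_2}+\frac{2\epsilon_R}r .
\]
The ratio $s_1^2/(1-r)$ stays bounded as $\theta\to0$, because $\nu_1\ne\delta_0$. Thus $\limsup(1-q)\le2\epsilon_R$ for every $R$, and $q\to1$. The argument for $p$ is symmetric. Continuity follows from \eqref{law} and Lemma \ref{cont}. Uniqueness and associativity follow by density.

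Finally, let $D=\diag(r,1-r)=\sqrt{r(1-r)}\diag(\theta^{-1},\theta)$. Then
\[
\bp_1^{\mathsf T}D\bq_2=\Delta,\quad \bp_1^{\mathsf T}D\bj=r-p_1,\quad \bj^{\mathsf T}D\bq_2=r-q_2,\quad\bj^{\mathsf T}D\bj=1.
\]
By \eqref{law}, $\bq=\bq_1+|\gamma_1|^2(r-q_2)\bj/\Delta$ and $\bp=\bp_2+|\gamma_2|^2(r-p_1)\bj/\Delta$. Expanding both sides now gives $\bK_1D\bK_2=\sqrt{r(1-r)}\,\bK$, which is the last assertion.
\end{proof}

In particular, for positive c-free $X,Y$ with distributions $(\mu_1,\nu_1)$ and $(\mu_2,\nu_2)$, the $\varphi$-distribution of $X^{1/2}YX^{1/2}$ is the left distribution of $[\mu_1,\nu_1]\boxtimes[\mu_2,\nu_2]$.

\begin{remark}
The size $2$ is minimal. By \eqref{cfree},
\[
\varphi(X^{1/2}YX^{1/2})=\psi(Y)\varphi(X)+\varphi(X^{1/2})^2(\varphi(Y)-\psi(Y)).
\]
For $\nu_1=\nu_2=\delta_1$, $\mu_1=\frac12(\delta_0+\delta_1)$ and $\mu_2=\delta_2$, this equals $3/4$. It equals $1$ when $X$ and $Y$ are exchanged. So no multiplicative transform with commuting values can, together with $\nu$, determine the left distribution.
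\end{remark}

We shall also need linear coordinates on laws. The Schwarz inequality $-\Im\mathbf G\ge(\Im\zeta)\mathbf G\mathbf G^*$ shows that
\[
\zeta-\mathbf G(\zeta)^{-1}=\bH_{c,\sigma}(\zeta)
\]
for some $(c,\sigma)$, which we call the \emph{parameters} of $\lambda$. The normalization $\zeta\mathbf G(\zeta)\to1$ as $\zeta\to i\infty$ amounts to $\sigma(\{\infty\})=0$, and by the Nevanlinna representation every such pair occurs. The parameters of $\iota$ are $(1,0)$.

Let $e_0,e_1,e_2$ be the functions \eqref{h} associated with the parameters of $\lambda$. Inverting $\mathbf G(i/s)$ gives, with $d=pq+|\gamma|^2$,
\[
e_0=\frac\gamma{sd},\qquad e_1=\frac{p-d}{sd},\qquad e_2=\frac{q-d}{sd}.
\]
Therefore, with the $e_j$ evaluated at $s=s_\nu(\theta)$,
\begin{equation}\label{Se}
\Sigma_\lambda(\theta)=\frac1{\bar e_0}\mat{(|e_0|^2+e_1e_2)\,s/\theta}{\theta e_1}{e_2/\theta}{\theta/s}.
\end{equation}
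So $\Sigma_\lambda=(e_0/|e_0|)\,|\Sigma_\lambda|$, where the matrix $|\Sigma_\lambda|$ of moduli has determinant one. Nonnegative $2\times2$ matrices of determinant one have positive eigenvalues, so the principal logarithm is continuous on them.

For $|\omega|=1$, let $\omega\lambda$ be the law obtained by multiplying $\mu_{12}$ by $\omega$. This multiplies $c$ and $\Sigma_\lambda$ by $\omega$, and $(\omega\lambda)\boxtimes\lambda'=\lambda\boxtimes(\omega\lambda')=\omega(\lambda\boxtimes\lambda')$.

\section{Limit Theorems}

We start with the law of large numbers. Let $\mu_n$ be the left distribution of $[\mu,\nu]^{\boxtimes n}$. In the bounded case, it is the $\varphi$-distribution of
\[
X_1^{1/2}\cdots X_{n-1}^{1/2}X_nX_{n-1}^{1/2}\cdots X_1^{1/2}
\]
for positive c-free $X_j$ with distributions $(\mu,\nu)$. Let $\tau_n$ be the image of $\mu_n$ under $t\mapsto t^{1/n}$, and write $M_k=\int t^kd\mu$. If $\mu$ is a point mass, then \eqref{Sigma} is diagonal or $\mu=\delta_0$, and $\tau_n=\mu$ for all $n$. We leave this case aside.

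\begin{thm}\label{lln}
Let $\nu\in\M^\times$, and suppose that $\mu\in\M$ is not a point mass. Then $\tau_n$ converges weakly to the measure $\tau\in\M$ described as follows.
\begin{enumerate}
\item[(i)] For $a_\nu<x<b_\nu$, choose $s$ with $x=\theta_\nu(s)^2/s^2$, and put
\[
r=r_\nu(s),\qquad q=\int\frac{d\mu(t)}{1+s^2t},\qquad\gamma=\int\frac{s\sqrt t\,d\mu(t)}{1+s^2t}.
\]
Then $\tau([0,x])$ is the only root $y\in(0,1)$ of
\[
(y-q)\big[(1-r)qy+r(1-q)(1-y)\big]=\gamma^2(y-r).
\]
\item[(ii)] If $M_1<\infty$ and $M_{1/2}^2>b_\nu$, the restriction of $\tau$ to $(b_\nu,\infty)$ is an atom at $M_{1/2}^2$ of mass $(M_{1/2}^2-b_\nu)/(M_1-b_\nu)$. Otherwise it is zero.
\item[(iii)] Let $a_\nu>0$. If $M_{-1}<\infty$ and $M_{-1/2}^2>a_\nu^{-1}$, the restriction of $\tau$ to $[0,a_\nu)$ is an atom at $M_{-1/2}^{-2}$ of mass $(M_{-1/2}^2-a_\nu^{-1})/(M_{-1}-a_\nu^{-1})$. Otherwise it is $\mu(\{0\})\delta_0$.
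\end{enumerate}
\end{thm}

For $\mu=\nu$ the root in (i) is $y=r$, and we recover the theorem of \cite{hm}. As there, we read the limit from a resolvent taken at an exponential scale.

\begin{proof}
Put $\chi(\theta)=\exp(-2v_\nu(\theta))$. By \eqref{law},
\[
q_n(\theta):=\int\frac{d\tau_n(t)}{1+\theta^2(t/\chi(\theta))^n}=f_\theta^{\circ n}(r),\qquad
f_\theta(y)=q+\frac{\gamma^2(y-r)}{(1-r)qy+r(1-q)(1-y)},
\]
where $q,\gamma,r$ are evaluated at $s=s_\nu(\theta)$. Let $\tau$ be the limit on $[0,\infty]$ of a subsequence of $\tau_n$. If $\theta_n^{-2/n}\chi(\theta_n)\to x\in(0,\infty)$ and $\tau(\{x\})=0$, then $q_n(\theta_n)\to\tau([0,x])$ along this subsequence. We will compute these limits, which determine $\tau$, and check that $\tau(\{\infty\})=0$.

The M\"obius map $f_\theta$ is increasing on $[0,1]$, with
\[
f_\theta(0)=q-\frac{\gamma^2}{1-q},\qquad f_\theta(1)=q+\frac{\gamma^2}q .
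\]
Since $\mu$ is not a point mass, the Cauchy--Schwarz inequality gives $\gamma^2<q(1-q)$. So $f_\theta$ maps $[0,1]$ into $(0,1)$. It has exactly one fixed point there, which attracts every orbit and depends continuously on $\theta$. Taking $\theta_n$ constant and using (F2), we obtain (i).

If $M_1=\infty$, then $s^2=o(1-q)$ as $\theta\to0$. By \eqref{split}, $\gamma^2=o(1-q)$, so
\begin{equation}\label{heavy}
f_\theta\to1\quad\text{uniformly on }[0,1]\text{ as }\theta\to0.
\end{equation}
Suppose that $b_\nu=\infty$. If $M_1=\infty$, the fixed point tends to $1$ by \eqref{heavy}. If $M_1<\infty$, then $1-q=O(s^2)=o(1-r)$. Thus $f_\theta(r)=q>r$ for small $\theta$, and the fixed point exceeds $r$. In both cases $\tau(\{\infty\})=0$.

Suppose next that $b=b_\nu<\infty$. For $x>b$ take $\theta=\theta_n=(b/x)^{n/2}$. If $M_1=\infty$, then $q_n\to1$ by \eqref{heavy}. Otherwise, by \eqref{recover}, the numbers $y_k=(1-q_k)/q_k$ satisfy
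\[
y_0=\theta^2,\qquad y_{k+1}=\frac{Ay_k+\theta^2C}{Cy_k+1},
\]
where, as $\theta\to0$,
\[
A=\frac{(1-q)^2+\gamma^2}{\theta^2(q^2+\gamma^2)}\to\frac{M_{1/2}^2}b,\qquad
C=\frac{q(1-q)-\gamma^2}{\theta^2(q^2+\gamma^2)}\to\frac{M_1-M_{1/2}^2}b>0.
\]
If $x>\max(b,M_{1/2}^2)$, then $y_n\le(1+nC)\theta_n^2\max(A,1)^n\to0$. If $b<x<M_{1/2}^2$, then $y_n$ is at most the positive fixed point of the recursion, which tends to
\[
y_*=\frac{M_{1/2}^2-b}{M_1-M_{1/2}^2}.
\]
On the other hand, $1/y_{k+1}\le1/(Ay_k)+C/A$. Hence
\[
1/y_n\le A^{-n}\theta_n^{-2}+C/(A-1)\to1/y_*.
\]
So $y_n\to y_*$ and $1-q_n\to y_*/(1+y_*)$. This proves (ii), and $\tau(\{\infty\})=0$.

Finally, let $a_\nu>0$. If $\mu(\{0\})=0$, replace $\mu,\nu$ by their images under $t\mapsto1/t$. This replaces $(\theta,s,r,q,\gamma)$ by $(1/\theta,1/s,1-r,1-q,\gamma)$, hence $q_n$ by $1-q_n$, and $\tau_n$ by its image. So (iii) follows from (ii). If $\mu(\{0\})>0$, then $q\to\mu(\{0\})\in(0,1)$ and $\gamma\to0$ as $\theta\to\infty$. Thus $f_\theta\to\mu(\{0\})$ uniformly, and we take $\theta_n=(a_\nu/x)^{n/2}$ for $x<a_\nu$.
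\end{proof}

We turn to triangular arrays. For $c\in\mathbb C$, an even measure $\sigma$ on $\Rb$, and $\nu\in\M^\times$, use the functions \eqref{h} to define
\[
\bL_{c,\sigma,\nu}(\theta)=\mat{h_0+v_\nu}{\theta h_1}{h_2/\theta}{-\bar h_0-v_\nu}=i\,\Im h_0+\bL^\circ,
\qquad\theta\in I_\nu .
\]
The matrix $\bL^\circ$ is real and traceless, with nonnegative off-diagonal entries. Hence $|\exp\bL|=\exp\bL^\circ$ and $\bL^\circ=\log|\exp\bL|$.

\begin{defn}
The pair $(\sigma,\nu)$ is \emph{admissible} if either $b_\nu=\infty$, or
\[
\sigma_{ii}(\{\infty\})>0\ \Longrightarrow\ \int_{\Rb}x^2\,d\sigma_{jj}=\infty\qquad\text{for both choices of }\{i,j\}=\{1,2\}.
\]
\end{defn}

\begin{lemma}\label{gen}
Let $\lambda_n=(\bmu_n,\nu_n)$ have parameters $(c_n,\sigma_n)$, and let $k_n\to\infty$. Suppose that
\[
\nu_n^{\boxtimes k_n}\to\nu\in\M^\times,\qquad k_n(c_n-1)\to c,\qquad k_n\sigma_n\to\sigma\ \text{ weakly on }\Rb .
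\]
Then $\Sigma_{\lambda_n}^{k_n}\to\exp\bL_{c,\sigma,\nu}$ on $I_\nu$. The laws $\lambda_n^{\boxtimes k_n}$ converge in $\mathcal L$ if and only if $(\sigma,\nu)$ is admissible.
\end{lemma}

\begin{proof}
We have $k_nv_{\nu_n}\to v_\nu$, so $s_{\nu_n}(\theta)\to\theta$. Also $k_n(\bH_{c_n,\sigma_n}-\bH_{1,0})\to\bH_{c,\sigma}$ locally uniformly. Then \eqref{Se} gives $k_n(\Sigma_{\lambda_n}-1)\to\bL_{c,\sigma,\nu}$, which proves the first claim.

By Lemma \ref{cont}, it remains to decide when the functions $p,q$ obtained from $\exp\bL$ through \eqref{recover} tend to $1$ as $\theta\to0$. Let $y(t)$ be the ratio of the two entries of $\exp(t\bL^\circ)\binom{\theta^2}1$. Then $(1-q)/q=y(1)$, and
\[
y'=P+2\ell y-Qy^2,\qquad y(0)=\theta^2,
\]
where $P=\theta h_1$, $Q=h_2/\theta$ and $\ell=\Re h_0+v_\nu$. As $\theta\downarrow0$,
\[
P\to\sigma_{11}(\{\infty\}),\qquad Q\uparrow Q_0=\int(1+x^2)\,d\sigma_{22},\qquad v_\nu\downarrow-\tfrac12\log b_\nu,
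\]
and $h_0=O(1+\sqrt Q)$ by \eqref{cs}.

If $Q_0=\infty$ or $b_\nu=\infty$, fix $\epsilon>0$. For small $\theta$, the right side of the differential equation is negative at $y=\epsilon$, so $y(1)\le\epsilon$. Thus $q\to1$.

Otherwise all coefficients stay bounded. If $P\to0$, then $y(1)\to0$ by Gronwall's inequality. If $P$ has a positive limit, then $y'$ is bounded below by a positive constant whenever $y$ is small, so $y(1)$ stays away from $0$.

For $p$, transposing the second formula in \eqref{recover} gives the same equation with $h_1$ and $h_2$ exchanged. The two conditions together amount to admissibility.
\end{proof}

Every law is a rotation of one with $c\ge0$, so this normalization costs nothing in the next theorem. Infinitesimality is not assumed.

\begin{thm}\label{limit}
Let $\lambda_n=(\bmu_n,\nu_n)$ have parameters $(c_n,\sigma_n)$ with $c_n\ge0$. Let $|\omega_n|=1$ and $k_n\to\infty$. The following are equivalent:
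\begin{enumerate}
\item The sequence $\omega_n\lambda_n^{\boxtimes k_n}$ converges to a nondegenerate law $\lambda$.
\item The limits
\[
\nu=\lim\nu_n^{\boxtimes k_n}\in\M^\times,\quad\omega=\lim\omega_n,\quad c=\lim k_n(c_n-1),\quad\sigma=\lim k_n\sigma_n
\]
exist, the last one weakly on $\Rb$, and $(\sigma,\nu)$ is admissible.
\end{enumerate}
In this case $\Sigma_\lambda=\omega\exp\bL_{c,\sigma,\nu}$. For positive laws $\lambda_n$, the conditions $c_n\ge0$ and admissibility are automatic.
\end{thm}

\begin{proof}
Lemma \ref{gen} shows that (2) implies (1). Assume (1), and fix $\theta$ at which $\Sigma_\lambda$ is defined. Then $|\Sigma_{\lambda_n}(\theta)|^{k_n}\to|\Sigma_\lambda(\theta)|$. Taking logarithms, we get $|\Sigma_{\lambda_n}(\theta)|=1+O(1/k_n)$. Similarly, $s_{\nu_n}(\theta)=\theta+O(1/k_n)$. By \eqref{Se}, the values of $|e_0|-1$, $e_1$ and $e_2$ at $s_{\nu_n}(\theta)$ are $O(1/k_n)$. It follows from \eqref{h}, first that $k_n\sigma_n$ is bounded, and then that $k_n(c_n-1)$ is bounded.

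By Lemma \ref{gen}, each limit point $(\omega,c,\sigma)$ of the three sequences has $(\sigma,\nu)$ admissible and satisfies $\Sigma_\lambda=\omega\exp\bL_{c,\sigma,\nu}$. This identity determines $\bL^\circ$, hence $h_1$, $h_2$ and $\Re h_0$. It determines $\Im h_0$ up to an additive constant, first on $I_\nu$ and then on $(0,\infty)$ by analyticity. The constant is fixed by $h_0(1)=c\in\mathbb R$. So the limit point is unique, and (2) holds.

For positive laws, $\gamma\ge0$ and $p=q$. Hence $c_n=e_0(1)\ge0$ and $\sigma_{11}=\sigma_{22}$, which implies admissibility.
\end{proof}

\section{Infinite Divisibility}

A law is \emph{infinitely divisible} if it has a $\boxtimes$-root of every order in $\mathcal L$. Its component $\nu$ is then $\boxtimes$-infinitely divisible. By (F3), there are measures $\nu_t$, $t\geq0$, with $v_{\nu_t}=tv_\nu$ on $(0,\infty)$. We first treat degenerate laws.

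\begin{prop}
A degenerate law $\lambda=(\bmu,\nu)$ is infinitely divisible if and only if $\nu$ is infinitely divisible and there is a degenerate law $\lambda_0=(\bmu_0,\delta_1)$, with functions $p_0,q_0$, such that
\[
p(s_\nu(\theta))=p_0(\theta),\qquad q(s_\nu(\theta))=q_0(\theta).
\]
Every such pair $(\lambda_0,\nu)$ occurs.
\end{prop}

\begin{proof}
By \eqref{law}, an $n$-th root of $\lambda$ is degenerate, and has the same $p,q$ as $\lambda$ when these are viewed as functions of $\theta$. Since $s_{\nu_{1/n}}(\theta)\to\theta$, Lemma \ref{cont} shows that the roots converge to a law $\lambda_0$ as stated.

Conversely, $\lambda_t=\lambda_0\boxtimes[\nu_t,\nu_t]\boxtimes\lambda_0$ satisfies $\hat\lambda_t=(s_{\nu_t},p_0,q_0,0)$. By \eqref{law}, $\lambda_1=\lambda_{1/n}^{\boxtimes n}$.
\end{proof}

\begin{thm}\label{id}
For a nondegenerate law $\lambda=(\bmu,\nu)$, the following are equivalent:
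\begin{enumerate}
\item $\lambda$ is infinitely divisible.
\item $\nu$ is infinitely divisible, and $\Sigma_\lambda=\exp\bL_{c,\sigma,\nu}$ for some $c\in\mathbb C$ and some even measure $\sigma$ on $\Rb$ with $(\sigma,\nu)$ admissible.
\item There is a weakly continuous $\boxtimes$-semigroup $(\lambda_t)_{t\ge0}$ with $\lambda_0=\iota$ and $\lambda_1=\lambda$.
\end{enumerate}
Every triple $(c,\sigma,\nu)$ as in \textup{(2)} defines a law, and this law determines $\sigma$ and $\exp c$.
\end{thm}

\begin{proof}
Assume (1). Rotate the roots of $\lambda$ so that $c_n\ge0$, and apply Theorem \ref{limit} with $k_n=n$. Absorbing $\omega$ into $\Im c$ gives (2). Uniqueness follows as in the proof of that theorem.

Now take a triple as in (2). Let $\sigma^{(n)}$ be obtained from $\sigma$ by moving half of the mass at $\infty$ to each of the points $\pm n$. It is even, since $\sigma(\{\infty\})$ is diagonal. Apply Lemma \ref{gen}, with $k_n=n$, to the laws with parameters $(1+c/n,\sigma^{(n)}/n)$ and second component $\nu_{1/n}$. We obtain a law with transform $\exp\bL_{c,\sigma,\nu}$.

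For $t>0$, the pair $(t\sigma,\nu_t)$ is again admissible, by (F2). So there are laws $\lambda_t$ with transforms $\exp(t\bL_{c,\sigma,\nu})$. Theorem \ref{conv} and Lemma \ref{cont} give (3). Clearly (3) implies (1).
\end{proof}

An array $\lambda_{nk}=(\bmu_{nk},\nu_{nk})$, $1\le k\le k_n$, is \emph{infinitesimal} if $\lambda_{nk}\to\iota$ uniformly in $k$. Its parameters then tend uniformly to $(1,0)$. Let $\tilde\lambda_{nk}$ be the infinitely divisible law with triple $(\log c_{nk},\sigma_{nk},\tilde\nu_{nk})$, where $\tilde\nu_{nk}$ is given by (F4). The following is an analogue of Gnedenko's theorem on accompanying laws.

\begin{thm}\label{acc}
Let the array be infinitesimal, and let $\lambda=(\bmu,\nu)$ be nondegenerate. Then $\lambda_{n1}\boxtimes\cdots\boxtimes\lambda_{nk_n}\to\lambda$ if and only if $\tilde\lambda_{n1}\boxtimes\cdots\boxtimes\tilde\lambda_{nk_n}\to\lambda$.
\end{thm}

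\begin{proof}
Assume that one of the two sequences converges to $\lambda$. We suppress $n$; all estimates are uniform in $k$. Write $s_k=s_{\nu_{nk}}$, $v_k=v_{\nu_{nk}}$ and $\tilde v_k=v_{\tilde\nu_{nk}}$. Then $v_k=\tilde v_k\circ s_k$ and $s_k(\theta)\to\theta$.

By (F3) and the Nevanlinna representation,
\[
\tilde v_k'(\theta)=\theta\Big(\beta_k+\int_{[0,\infty)}\frac{d\varsigma_k(t)}{(t+\theta^2)^2}\Big)
\]
with $\beta_k\ge0$ and $\varsigma_k\ge0$. So $\max_E\tilde v_k'\le C_E\min_E\tilde v_k'$ on each compact $E\subset(0,\infty)$. One of the sums $\sum v_k$, $\sum\tilde v_k$ converges on $I_\nu$. Comparing its values at two points shows that $\sum_k\max_E\tilde v_k'$ is bounded. Hence
\begin{equation}\label{vv}
\sum_k|v_k(\theta)-\tilde v_k(\theta)|\to0 .
\end{equation}

Fix $\theta$ at which $\Sigma_\lambda$ is defined, and write
\[
\Sigma_{\lambda_{nk}}(\theta)=\exp(i\phi_k)\mat{A_k}{B_k}{C_k}{D_k},
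\]
with nonnegative entries and $\phi_k\to0$. Use tildes for $\tilde\lambda_{nk}$. Let $\epsilon_k=(|\sigma_{11}||\sigma_{22}|)^{1/2}$ for $\sigma=\sigma_{nk}$; this bounds the variation of $\sigma_{12}$. Let $h_j$ be the functions \eqref{h} for $(\log c_{nk},\sigma_{nk})$. Then
\[
\log e_0(s_k(\theta))=h_0(\theta)+o(\epsilon_k),\qquad e_j(s_k(\theta))=h_j(\theta)(1+o(1))\quad(j=1,2).
\]
The exponential of a small matrix $\left(\begin{smallmatrix}\ell&P\\Q&-\ell\end{smallmatrix}\right)$ has diagonal entries $\exp(\pm\ell)+O(PQ)$, and off-diagonal entries $P(1+o(1))$ and $Q(1+o(1))$. Comparison with \eqref{Se} gives
\begin{gather}
\tilde B_k=B_k(1+o(1)),\qquad\tilde C_k=C_k(1+o(1)),\qquad B_kC_k\asymp\epsilon_k^2,\label{off}\\
|\log(\tilde A_k/A_k)|+|\log(\tilde D_k/D_k)|+|\tilde\phi_k-\phi_k|\le o(\epsilon_k)+2|v_k(\theta)-\tilde v_k(\theta)|.\label{dia}
\end{gather}

Let $\Lambda_k=\diag(A_1\cdots A_k,\,D_1\cdots D_k)$, and define $x_k,y_k\ge0$ by
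\[
\Lambda_{k-1}\mat{A_k}{B_k}{C_k}{D_k}\Lambda_k^{-1}=\mat1{x_k}{y_k}1 .
\]
Then $x_ky_k\asymp\epsilon_k^2$, and
\begin{equation}\label{prod}
\prod_k\mat{A_k}{B_k}{C_k}{D_k}=\Big[\prod_k\mat1{x_k}{y_k}1\Big]\Lambda_{k_n}\ \ge\ \mat1{\sum x_k}{\sum y_k}1\Lambda_{k_n}
\end{equation}
entrywise. The same holds with tildes, so we may suppose that it is the product \eqref{prod} which is known to converge.

Since $A_kD_k\ge1$, both $\Lambda_{k_n}$ and its inverse are bounded. Therefore $\sum x_k$ and $\sum y_k$ are bounded, and so is $\sum\epsilon_k$. By \eqref{vv}, \eqref{off} and \eqref{dia},
\[
\sum_k|\tilde\phi_k-\phi_k|\to0,\qquad\tilde\Lambda_k=\Lambda_k(1+o(1)),\qquad\sum_k(|\tilde x_k-x_k|+|\tilde y_k-y_k|)\to0.
\]
A telescoping sum in \eqref{prod} now shows that both products of transforms tend to $\Sigma_\lambda(\theta)$. The conclusion follows from \eqref{vv} and Lemma \ref{cont}.
\end{proof}

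We can now settle the analogue of Hin\v cin's theorem. Noncommutativity is also an obstacle in the operator-valued theory on the circle \cite[Section 4]{pvw}; here it arises with scalar states.

\begin{cor}
A nondegenerate law is the limit of the row products of an infinitesimal array if and only if it is a limit of finite products of nondegenerate infinitely divisible laws. Such a limit need not be infinitely divisible, even if the array consists of positive laws.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{acc}. For sufficiency, use Theorem \ref{id}(3) to split each factor into factors close to $\iota$.

For the example, take $\nu=\delta_1$ throughout, so that $s=\theta$. By \eqref{Sigma}, the laws $[\delta_{x^2},\delta_1]$ and $[\epsilon\delta_0+(1-\epsilon)\delta_1,\delta_1]$ have transforms
\[
D_x=\mat x00{1/x},\qquad S_\epsilon=\mat{1-\epsilon}{\epsilon\theta^2}{\epsilon}{(1+\epsilon^2\theta^2)/(1-\epsilon)}.
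\]
With $x=\epsilon^{-1/2}$ and $\epsilon\to0$,
\[
(D_xS_\epsilon D_x^{-1})(D_x^{-1}S_\epsilon D_x)\to\mat1{\theta^2}01\mat1011=\mat{1+\theta^2}{\theta^2}11=:\Sigma .
\]
By \eqref{Se}, $\Sigma$ is the transform of the law $\lambda$ with parameters $c=1$ and $\sigma=\diag(\delta_0,\delta_0)$. Each $D_x^{\pm1}$ is a product of matrices $D_y$ with $y$ arbitrarily close to $1$. So $\lambda$ is the limit of an infinitesimal array of positive laws.

Suppose that $\lambda$ is infinitely divisible. Then $\Sigma=\exp\bL^\circ$ for a triple as in Theorem \ref{id}, with $v_\nu=0$. The traceless matrix $\bL^\circ$ is a multiple of the traceless part of $\Sigma$, whence $\Re h_0=\theta h_1/2$. By \eqref{cs}, $\theta h_1$ and $h_0$ then stay bounded as $\theta\to\infty$. The entry $h_2/\theta$ is always bounded for $\theta\ge1$. Thus $\bL^\circ$ is bounded as $\theta\to\infty$, while $\Sigma$ is not. This is a contradiction.
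\end{proof}

\end{document}
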